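# Tensor Completion without Sampling Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study tensor completion (TC) when an adversary chooses the observed entries. For order-$N$ tensors of side length $n$, polynomial-time methods succeed from about $n^{N/2}$ *uniformly random* entries, and this number is conjectured to be optimal for noisy data. We show that it suffices with no assumption on which entries are revealed or in what order. Our deterministic algorithm predicts each of $T$ entries before seeing it, and has regret $\tilde O(r^{3/2}\sqrt{n^{N/2}T})$ against every bounded tensor of CP or tensor-train rank $r$. For odd $N$, the best earlier bound that we know of has $n^{(N+1)/2}$ in place of $n^{N/2}$. More generally, for fixed order and rank and any $\ell\le n$, we obtain regret $\tilde O(\sqrt{n(n/\ell)^{N/2-1}T})$ in time $n^{O(\ell)}\mathrm{poly}(T)$. This is the conjectured optimal tradeoff for random entries, and it reaches the statistical limit at $\ell=n$.

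## 1 Introduction

*Tensor completion* (TC) asks for the missing entries of a tensor $\mathcal X\in\mathbb R^{I_1\times\cdots\times I_N}$ that is observed on an index set $\Omega$, called the mask. The usual approach is to solve

$$\min_{\mathcal Y\in\mathcal C}\ \sum_{\mathbf i\in\Omega}(y_{\mathbf i}-x_{\mathbf i})^2, \tag{1}$$

where $\mathcal C$ is a class of low-rank CP, Tucker, or tensor-train (TT) decompositions.

Efficient algorithms for (1) depend on the mask being well behaved. Ghadiri, Fahrbach, Kook, and Jadbabaie (2025) speed up each step of alternating least squares, at a cost governed by a parameter $\beta$ that compares the masked design matrix with the full one. To bound $\beta$, they assume incoherence and entries that are missing at random. Global recovery guarantees near $n^{N/2}$ entries also assume random sampling. In applications, however, the mask is uneven, depends on the values, and may react to earlier predictions.

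This work asks *whether an arbitrary mask makes TC any harder than a random one*. No method can predict a slice that it never sees, so we measure error on the entries that are actually requested. An adversary names an entry, the learner predicts it, and the value is revealed. The learner's total loss is compared with that of the best low-rank tensor in hindsight.

Our running example is an $n\times n\times n$ tensor of constant rank. From random entries, Barak and Moitra (2016) obtain nontrivial predictions in polynomial time after $\tilde O(n^{3/2})$ observations. Against an adversary, one can unfold the tensor and use online matrix completion (Hazan et al., 2012), but this needs about $n^2$ observations.

We close this gap with a procedure that repeats two steps.

1. **Test.** Lift the past loss gradients to a collection of large matrices. If all of them have small spectrum, then no low-rank tensor correlates with the gradients.
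2. **Predict.** Bet on the sign of the next gradient that would make these spectra grow.

If a test fails, the bets have earned enough to pay for any regret. If all tests pass, no low-rank tensor could have done much better than the learner. The main difficulty is to design tests that work for every sequence of indices.

### 1.1 Our Contributions

Our results are the following.

- In Section 3.2, we give a polynomial-time algorithm for third-order tensors with regret $O(\sqrt{n^{3/2}T\log(nT)})$ against all rank-one sign tensors (Theorem 3.3). It uses matrix exponentials and no semidefinite programming.

- In Section 3.3, we prove our main result (Theorem 3.6). For every order $N$ and level $\ell\in[n]$, time $n^{O(N\ell)}\mathrm{poly}(T)$ suffices for regret
$$O_N\Big(\sqrt{n\,(n/\ell)^{N/2-1}\,T\log(nT)}\Big).$$

- In Section 4, we apply these results to CP, Tucker, and TT completion. Under *any* sampling distribution, $\tilde O(r^3n^{N/2}/\varepsilon^2)$ entries give error within $\varepsilon$ of the best bounded tensor of CP or TT rank $r$. We also refute semirandom $N$-XOR with an $\varepsilon^{-2}$ dependence on the accuracy for odd $N$, even when the equations are chosen adaptively. Under the usual noisy XOR conjecture, the exponent $N/2$ cannot be improved in polynomial time.

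The guarantees are additive and require bounded entries. The predictor need not have low rank, and the running time is not sublinear.

### 1.2 Related Work

**Random masks.** Sum-of-squares, spectral, and alternating methods reach roughly $n^{N/2}$ entries under uniform sampling (Barak and Moitra, 2016; Potechin and Steurer, 2017; Montanari and Sun, 2018; Liu and Moitra, 2020). Nearly linear sample sizes suffice if running time is ignored (Ghadermarzy et al., 2019; Hamaguchi and Tanigawa, 2024) or if the algorithm designs the mask (Luo et al., 2026).

**Arbitrary masks.** For matrices, the max-norm gives distribution-free guarantees (Srebro and Shraibman, 2005), and Hazan et al. (2012) give nearly optimal online algorithms. Unfolding then yields regret $\tilde O(\sqrt{n^{\lceil N/2\rceil}T})$ for tensors. Thus our bound for even $N$ and $\ell=1$ is known. To our knowledge, the odd-order bound and the online tradeoff are new.

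**Refutation.** Raghavendra et al. (2017) proved the tradeoff $n(n/\ell)^{N/2-1}$ for refuting random XOR, and Kothari et al. (2017) proved nearly matching sum-of-squares lower bounds. Abascal et al. (2021), Guruswami et al. (2022), and Hsieh et al. (2023) treat a fixed, arbitrary hypergraph with random signs. Their results can be combined with the argument of Barak and Moitra to handle i.i.d. samples from any distribution. For odd $N$, their dependence on the accuracy is $\varepsilon^{-4}$ or worse, and their certificates are built from the whole hypergraph. We need certificates that are built one entry at a time, and we obtain $\varepsilon^{-2}$ by bounding their variance with a second layer of tests.

Several ingredients come from this literature: the Cauchy–Schwarz trick for odd orders (Coja-Oghlan et al., 2007), Kikuchi matrices and their symmetric-tensor form (Wein et al., 2019; Hastings, 2020), the separation of heavy tuples (Guruswami et al., 2022), and rectangular matrices for the heavy part (Janzer and Manohar, 2025).

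**Potentials.** The passage from martingale inequalities to regret bounds is due to Rakhlin and Sridharan (2017) and Foster et al. (2018), who also use the trace exponential for matrix prediction. The supermartingale is the one behind the matrix concentration bounds of Tropp (2011). Our clipping step follows Cutkosky and Orabona (2018).

## 2 Preliminaries

**Notation.** Let $I=\prod_m I_m$ and $I_{\max}=\max_m I_m$. For an index $\mathbf i=(i_1,\dots,i_N)$ and a set of modes $U$, we write $\mathbf i_U$ for the restriction to $U$ and $\mathbf e_{\mathbf i_U}$ for the corresponding standard basis tensor. Given sign vectors $\mathbf s^{(m)}\in\{\pm1\}^{I_m}$, let $s_U(\mathbf i)=\prod_{m\in U}s^{(m)}_{i_m}$. Vector norms are Euclidean.

**Linear algebra.** We use two standard facts about real symmetric matrices. The map $\mathbf H\mapsto\operatorname{tr}e^{\mathbf H}$ is convex, and $\operatorname{tr}e^{\mathbf H+\mathbf A}\le\operatorname{tr}(e^{\mathbf H}e^{\mathbf A})$ (Golden–Thompson).

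**Tensor algebra.** The *M-norm* $\|\mathcal Y\|_M$ (Ghadermarzy et al., 2019) is the least value of $\sum_j|\lambda_j|$ over representations $\mathcal Y=\sum_j\lambda_j\mathcal S_j$ by outer products $\mathcal S_j$ of sign vectors. Allowing vectors with entries in $[-1,1]$ gives the same norm. For $K\ge1$, let
$$\mathcal C_K=\{\mathcal Y:\|\mathcal Y\|_\infty\le1,\ \|\mathcal Y\|_M\le K\}.$$

### 2.1 Tensor Decompositions

A tensor has *TT rank* at most $r$ if each unfolding that separates modes $1,\dots,m$ from the others has rank at most $r$. A tensor of CP rank $r$ has TT rank at most $r$. A Tucker decomposition whose core has $R$ entries has TT rank at most $\sqrt R$.

**Lemma 2.1.** *Let $\|\mathcal Y\|_\infty\le1$.*

*(a) If the TT rank, or every multilinear rank, is at most $r$, then $\|\mathcal Y\|_M\le r^{N-1}$.*

*(b) If the TT rank is at most $r$ and the modes are merged into three consecutive groups, then the resulting third-order tensor has M-norm at most $2r^{3/2}$.*

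### 2.2 Online Formulation

In round $t=1,\dots,T$, the adversary picks an index $\mathbf i_t$ and the learner predicts $p_t\in[-1,1]$. The adversary then picks a convex 1-Lipschitz loss $f_t$ on $[-1,1]$, such as $f_t(p)=(p-x_{\mathbf i_t})^2/4$. The *regret* against a class $\mathcal C$ is
$$\sum_t f_t(p_t)-\inf_{\mathcal Y\in\mathcal C}\sum_tf_t(y_{\mathbf i_t}).$$

## 3 Completion via Spectral Tests

Section 3.1 reduces prediction to the design of tests. Section 3.2 constructs tests for third-order tensors, and Section 3.3 lifts the construction to all orders and levels. The proofs are in Appendix B.

### 3.1 From Tests to Predictions

A *history* is a sequence $(\mathbf i_t,g_t)_{t\le T}$ with $g_t\in[-1,1]$. Its *value* is
$$\operatorname{val}=\max_{\mathbf s^{(1)},\dots,\mathbf s^{(N)}}\ \sum_tg_t\,s_{[N]}(\mathbf i_t).$$
An object attached to round $t$ is *predictable* if it is determined by $\mathbf i_1,\dots,\mathbf i_t$ and $g_1,\dots,g_{t-1}$.

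A *test* consists of a number $\theta>0$ and predictable $d_1\times d_2$ matrices $\mathbf M_t$. Its *size* is $d_1+d_2$, and its *potential* after round $t$ is
$$\frac1{d_1+d_2}\operatorname{tr}\exp\sum_{\tau\le t}\Big(g_\tau\mathbf A_\tau-\tfrac12\mathbf A_\tau^2\Big),\qquad \mathbf A_\tau=\theta\begin{bmatrix}\mathbf 0&\mathbf M_\tau\\ \mathbf M_\tau^\top&\mathbf 0\end{bmatrix}.$$

A *suite* is a list of at most $J$ tests of size at most $d$, together with a number $\Lambda\ge\max\{1,\log(dJT)\}$. Let $\Phi_t$ be the average of the potentials, so $\Phi_0=1$. We write $\Phi_t(g)$ for its value when $g_t=g$, and set $\phi_t=(\Phi_t(1)-\Phi_t(-1))/2$. A history *passes* if $\Phi_T\le T$.

**Lemma 3.1.** *(a) For all $g\in[-1,1]$, we have $\Phi_t(g)\le\Phi_{t-1}+g\phi_t$.*

*(b) If a history passes, then for every test and all vectors $\mathbf u,\mathbf v$,*
$$\sum_tg_t\,\mathbf u^\top\mathbf M_t\mathbf v\le\frac\theta4V+\frac\Lambda{2\theta}\big(\|\mathbf u\|^2+\|\mathbf v\|^2\big),\qquad V=\sum_t\big(\|\mathbf M_t\mathbf v\|^2+\|\mathbf M_t^\top\mathbf u\|^2\big). \tag{2}$$

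The variance $V$ is evaluated only at the vectors of interest. This is what allows us to handle irregular masks.

A suite *certifies* $\Psi\ge0$ if every passing history has $\operatorname{val}\le\Psi$.

> **Algorithm 1:** `predict-from-tests`
>
> **Data:** a suite, a horizon $T$, and $K\ge1$.
>
> For $t=1,\dots,T$:
> 1. Receive $\mathbf i_t$, form $\mathbf M_t$ for each test, and compute $\phi_t$.
> 2. Predict the point $p_t\in[-1,1]$ closest to $K\phi_t$.
> 3. Receive $f_t$, and choose $\gamma_t\in[-1,1]$ such that $-\gamma_t$ is a subgradient of $f_t$ at $p_t$.
> 4. Set $g_t=0$ if $|K\phi_t|>1$ and $\gamma_t\phi_t>0$. Otherwise, set $g_t=\gamma_t$.

**Lemma 3.2.** *If the suite certifies $\Psi$, then Algorithm 1 has regret at most $K(\Psi+1)$ against $\mathcal C_K$.*

**Remark.** It suffices to compute $\phi_t$ to within $1/T$, which adds at most $K$ to the regret. For our suites, this takes time polynomial in $d$ and $T$.

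### 3.2 Warm-Up: Third-Order Tensors

Order the modes so that $I_1,I_2\le I_3$, and write $\mathbf i_t=(i_t,j_t,k_t)$. As they arrive, cut the rounds that share a third index into consecutive *buckets* of $D=\lceil T/I_3\rceil$ rounds. The last bucket of each index may be smaller. There are at most $I_3+T/D\le2I_3$ buckets.

Let $\mathbf G_t$ be the sum of $g_\tau\mathbf e_{i_\tau}\mathbf e_{j_\tau}^\top$ over the earlier rounds $\tau$ in the bucket of $t$. The main test uses the $I_1I_2\times I_1I_2$ matrices
$$\mathbf M_t[(i,j),(i',j')]=\mathbf 1[i=i_t]\,\mathbf 1[j'=j_t]\,\mathbf G_t[i',j]. \tag{3}$$
Their variance at $\mathbf u=\mathbf v=\mathbf a\otimes\mathbf b$, for sign vectors $\mathbf a,\mathbf b$, is $\sum_t(\|\mathbf G_t\mathbf b\|^2+\|\mathbf G_t^\top\mathbf a\|^2)$. This quantity can be large, but it involves only one sign vector at a time. We can therefore control it with further tests that are linear in the $g_t$.

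**Theorem 3.3.** *There is a suite of at most $2T$ tests of size at most $3I_3^2$ that certifies*
$$\Psi=\sqrt{2T\big(I_3+7\Lambda\sqrt I\big)},\qquad\Lambda=\log(6I_3^2T^2).$$
*Hence a deterministic polynomial-time algorithm has regret at most $K(\Psi+1)$ against $\mathcal C_K$.*

### 3.3 Lifting to Higher Levels

Now let all modes have size $n$, fix $\ell\in[n]$, and set
$$q=\lfloor N/2\rfloor,\qquad\delta=\ell/n,\qquad\Gamma=n\,(n/\ell)^{N/2-1}=\ell\,\delta^{-N/2}.$$

The next lemma reduces the variance of a test at product vectors, in exchange for a larger size. Consider matrices whose row and column spaces are tensor products of spaces $\mathbb R^{d_\alpha}$. Row factors and column factors count as distinct. Given a unit vector $\mathbf w_\alpha$ in each factor, let $\mathbf u=\bigotimes_{\rm row}\mathbf w_\alpha$ and $\mathbf v=\bigotimes_{\rm col}\mathbf w_\alpha$. On any product of factors, define
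$$\|\mathbf z\|_w^2=\mathbf z^\top\Big(\bigotimes_\alpha\mathbf W_\alpha\Big)\mathbf z,\qquad\mathbf W_\alpha=\tfrac1\ell\mathbf I+\big(1-\tfrac1\ell\big)\mathbf w_\alpha\mathbf w_\alpha^\top.$$

**Lemma 3.4.** *There is an explicit linear map $\mathbf M\mapsto\widehat{\mathbf M}$, into matrices with at most $(\prod_\alpha d_\alpha)^\ell$ rows and columns, with the following property. For all unit vectors $\mathbf w_\alpha$, there are unit vectors $\widehat{\mathbf u},\widehat{\mathbf v}$ such that, for every $\mathbf M$,*
$$\widehat{\mathbf u}^\top\widehat{\mathbf M}\widehat{\mathbf v}=\mathbf u^\top\mathbf M\mathbf v,\qquad\|\widehat{\mathbf M}\widehat{\mathbf v}\|=\|\mathbf M\mathbf v\|_w,\qquad\|\widehat{\mathbf M}^\top\widehat{\mathbf u}\|=\|\mathbf M^\top\mathbf u\|_w.$$

For a number $\bar V$ fixed in advance, the *lifted test* uses the matrices $\widehat{\mathbf M}_t$ and $\theta=2\sqrt{\Lambda/\bar V}$. By (2), on a passing history,
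$$\sum_t\big(\|\mathbf M_t\mathbf v\|_w^2+\|\mathbf M_t^\top\mathbf u\|_w^2\big)\le\bar V\quad\Longrightarrow\quad\sum_tg_t\,\mathbf u^\top\mathbf M_t\mathbf v\le\sqrt{\Lambda\bar V}. \tag{4}$$

One family of lifted tests handles both the frequently repeated tuples and the variance of the main test. Write $L=\Lambda/\ell$ and $\Delta_\rho=\lceil T\delta^\rho/\ell\rceil$ for $0\le\rho\le q$.

**Lemma 3.5.** *Let $T\ge\Gamma$, and let $U,U'$ be disjoint sets of modes with $|U|=q-\rho$ and $|U'|=q$. Suppose that some rounds are predictably assigned to at most $2n^{q+1}$ cells, with at most $\Delta_\rho$ rounds in each cell. There is a test of size at most $2(2n^{4q})^\ell$ such that, on every passing history and for all sign vectors,*
$$\sum_{\text{cells }c}\Big(\sum_{t\in c}g_t\,s_{U\cup U'}(\mathbf i_t)\Big)^2\le5\cdot2^q\,L\,T\,\delta^{\rho-q}.$$

**Theorem 3.6.** *For all $N\ge3$ and $\ell\in[n]$, there is a suite of $O_N(T)$ tests of size $n^{O(N\ell)}$ that certifies $O_N(\sqrt{\Gamma T\log(nT)})$. Hence a deterministic algorithm that runs in time $n^{O(N\ell)}\mathrm{poly}(T)$ has regret*
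$$O_N\Big(K\sqrt{n\,(n/\ell)^{N/2-1}\,T\log(nT)}\Big)$$
*against $\mathcal C_K$, for every sequence of indices and losses.*

## 4 Guarantees for Tensor Completion

We now apply these bounds to the standard low-rank formats. The proofs are in Appendix C.

### 4.1 CP, Tucker, and TT Completion

By Lemma 2.1(a), Theorem 3.6 applies to bounded rank-$r$ tensors in all three formats, with $K=r^{N-1}$. In polynomial time, we can allow any shape and remove the dependence on the order.

**Corollary 4.1.** *There is a deterministic algorithm that runs in time $\mathrm{poly}(I,T)$ and has regret*
$$O\Big(K\sqrt{T\big(\sqrt I\log(2IT)+I_{\max}\big)}\Big)$$
*against the tensors with entries in $[-1,1]$ in any one of the following classes. The hidden constant is absolute.*

| Class | $K$ |
|---|---|
| CP decompositions with factor entries in $[-1,1]$ and weights $\sum_j\lvert\lambda_j\rvert\le\lambda$ | $\max\{1,\lambda\}$ |
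| CP rank or TT rank at most $r$ | $r^{3/2}$ |
| Tucker decompositions with $R$ core entries | $R^{3/4}$ |

There is no dependence on a condition number or on the parameter $\beta$.

### 4.2 Arbitrary Sampling and Noiseless Data

Fix one of our algorithms and its class $\mathcal C$, and write its regret as $O(K\sqrt{\Gamma T\log(2IT)})$. For Corollary 4.1, we take $\Gamma=\sqrt I+I_{\max}$. For Theorem 3.6, the constants below depend on $N$.

**Corollary 4.2.** *Let $(\mathbf i,x)$ have any distribution with $x\in[-1,1]$, and let $\varepsilon\in(0,1)$. From $O(K^2\Gamma\varepsilon^{-2}\log(2IK/\varepsilon))$ independent samples, the algorithm yields $\widehat{\mathcal Y}$ such that*
$$\mathbb E\,(\widehat y_{\mathbf i}-x)^2\le\inf_{\mathcal Y\in\mathcal C}\mathbb E\,(y_{\mathbf i}-x)^2+\varepsilon.$$
*The expectation on the left is over the samples and a fresh pair $(\mathbf i,x)$.*

**Corollary 4.3.** *Suppose that the revealed values are entries of some $\mathcal Y\in\mathcal C$, in any order.*

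*(a) For $\gamma\in(0,1)$, an algorithm errs by more than $\gamma$ in only $O(K^2\Gamma\gamma^{-2}\log(2IK/\gamma))$ rounds, however long the sequence is.*

*(b) An algorithm has total squared error $O(K^2\Gamma\log^2(2IKT))$ over $T$ rounds.*

### 4.3 Refutation and Lower Bounds

An $N$-XOR instance consists of equations $\prod_{m}s_{i_{t,m}}=g_t$ in an unknown $\mathbf s\in\{\pm1\}^n$.

**Corollary 4.4.** *Let the $g_t$ be independent uniform signs, and let each $\mathbf i_t$ be chosen arbitrarily after seeing $g_1,\dots,g_{t-1}$. For a constant $C_N$, suppose that*
$$T\ge C_N\,n\,(n/\ell)^{N/2-1}\,\varepsilon^{-2}\log(n/\varepsilon).$$
*Then, with probability at least $1-1/T$, an algorithm running in time $n^{O(N\ell)}\mathrm{poly}(T)$ certifies that no assignment satisfies more than a $1/2+\varepsilon$ fraction of the equations.*

The *noisy XOR conjecture* (see Feige, 2002; Alekhnovich, 2003) concerns $n^{N/2-c}$ equations on uniformly random tuples, for any constant $c>0$. It states that no polynomial-time algorithm can distinguish random right-hand sides from those of a planted assignment with a constant noise rate $\eta\in(0,1/2)$. The following standard bounds show that both ends of our tradeoff are nearly tight. Part (b) is the argument of Barak and Moitra (2016).

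**Proposition 4.5.** *(a) For $T\ge n$, every learner has worst-case expected regret $\Omega(\sqrt{nT})$ against $\mathcal C_1$.*

*(b) Under the noisy XOR conjecture, no polynomial-time learner has regret $O(\sqrt{n^{N/2-c}\,T})$ against $\mathcal C_1$, for any constant $c\in(0,1)$.*

## 5 Conclusion

For prediction with additive error, an adversarial mask admits the same sample–time tradeoff as the one conjectured to be optimal for a random mask, up to logarithmic factors. The proof turns a two-layer spectral certificate into a deterministic predictor. The matrices involved are large, and we have not implemented the algorithm. A natural next question is whether sketching can make its running time sublinear in the size of the tensor.

## References

- J. Abascal, V. Guruswami, P. Kothari. Strongly refuting all semi-random Boolean CSPs. SODA 2021.
- M. Alekhnovich. More on average case vs approximation complexity. FOCS 2003.
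- B. Barak, A. Moitra. Noisy tensor completion via the sum-of-squares hierarchy. COLT 2016.
- A. Coja-Oghlan, A. Goerdt, A. Lanka. Strong refutation heuristics for random k-SAT. Combin. Probab. Comput., 2007.
- A. Cutkosky, F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. COLT 2018.
- U. Feige. Relations between average case complexity and approximation complexity. STOC 2002.
- D. Foster, A. Rakhlin, K. Sridharan. Online learning: sufficient statistics and the Burkholder method. COLT 2018.
- N. Ghadermarzy, Y. Plan, Ö. Yılmaz. Near-optimal sample complexity for convex tensor completion. Inf. Inference, 2019.
- M. Ghadiri, M. Fahrbach, Y. Kook, A. Jadbabaie. Fast tensor completion via approximate Richardson iteration. ICML 2025.
- V. Guruswami, P. Kothari, P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. STOC 2022.
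- H. Hamaguchi, S. Tanigawa. Sample complexity of low-rank tensor recovery from uniformly random entries. arXiv:2408.03504, 2024.
- M. Hastings. Classical and quantum algorithms for tensor principal component analysis. Quantum, 2020.
- E. Hazan, S. Kale, S. Shalev-Shwartz. Near-optimal algorithms for online matrix prediction. COLT 2012.
- J.-T. Hsieh, P. Kothari, S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. SODA 2023.
- O. Janzer, P. Manohar. A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs. FOCS 2025.
- P. Kothari, R. Mori, R. O'Donnell, D. Witmer. Sum of squares lower bounds for refuting any CSP. STOC 2017.
- N. Linial, S. Mendelson, G. Schechtman, A. Shraibman. Complexity measures of sign matrices. Combinatorica, 2007.
- A. Liu, A. Moitra. Tensor completion made practical. NeurIPS 2020.
- H. Luo, A. Ma, L. Stephan, Y. Zhu. Wedge sampling: efficient tensor completion with nearly-linear sample complexity. arXiv:2602.05869, 2026.
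- A. Montanari, N. Sun. Spectral algorithms for tensor completion. Comm. Pure Appl. Math., 2018.
- A. Potechin, D. Steurer. Exact tensor completion with sum-of-squares. COLT 2017.
- P. Raghavendra, S. Rao, T. Schramm. Strongly refuting random CSPs below the spectral threshold. STOC 2017.
- A. Rakhlin, K. Sridharan. On equivalence of martingale tail bounds and deterministic regret inequalities. COLT 2017.
- N. Srebro, A. Shraibman. Rank, trace-norm and max-norm. COLT 2005.
- J. Tropp. Freedman's inequality for matrix martingales. Electron. Commun. Probab., 2011.
- A. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.

## A Missing Details for Section 2

**Proof of Lemma 2.1.** The mode-1 unfolding has rank $r'\le r$. Choose $r'$ of its rows that span the largest volume. By Cramer's rule, every row is a combination of these with coefficients in $[-1,1]$. Hence
$$\mathcal Y=\sum_{j\le r'}\mathbf u_j\otimes\mathcal Y_j,$$
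where $\|\mathbf u_j\|_\infty\le1$ and each $\mathcal Y_j$ is a slice of $\mathcal Y$. Slices inherit the bounds on the entries and the ranks, so (a) follows by induction on $N$.

For (b), apply this step once to the merged tensor. Each slice is a matrix of rank at most $r$ with entries in $[-1,1]$. Such a matrix has factorization norm $\gamma_2\le\sqrt r$ (Linial et al., 2007). By Grothendieck's inequality, its M-norm is at most $K_G\gamma_2\le2\sqrt r$. ∎

## B Missing Analysis for Section 3

### B.1 Proof of Lemma 3.1

(a) Fix a test. Let $\mathbf H$ be its exponent after round $t-1$, and let $\mathbf A=\mathbf A_t$. By Golden–Thompson and $\cosh a\le e^{a^2/2}$,
$$\frac12\sum_{g=\pm1}\operatorname{tr}e^{\mathbf H+g\mathbf A-\mathbf A^2/2}\le\operatorname{tr}\big(e^{\mathbf H}\cosh(\mathbf A)\,e^{-\mathbf A^2/2}\big)\le\operatorname{tr}e^{\mathbf H}.$$
Thus $(\Phi_t(1)+\Phi_t(-1))/2\le\Phi_{t-1}$. Since $\Phi_t(g)$ is convex in $g$,
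$$\Phi_t(g)\le\tfrac{1+g}2\Phi_t(1)+\tfrac{1-g}2\Phi_t(-1)\le\Phi_{t-1}+g\phi_t.$$

(b) If $\Phi_T\le T$, then the final exponent $\mathbf H$ of each test has $\operatorname{tr}e^{\mathbf H}\le dJT$. Hence $\mathbf H\preceq\Lambda\mathbf I$. Evaluating this at the stacked vector $(\mathbf u,\mathbf v)$ gives
$$2\theta\sum_tg_t\,\mathbf u^\top\mathbf M_t\mathbf v-\tfrac12\theta^2V\le\Lambda\big(\|\mathbf u\|^2+\|\mathbf v\|^2\big).$$
Dividing by $2\theta$ proves (2). ∎

### B.2 Proof of Lemma 3.2

We claim that for every $y\in[-1,1]$,
$$f_t(p_t)-f_t(y)\le\gamma_t(y-p_t)\le g_t(y-K\phi_t).$$
The first inequality is convexity. For the second, there are three cases.

- If $|K\phi_t|\le1$, the two sides are equal.
- If $|K\phi_t|>1$ and $\gamma_t\phi_t>0$, then $p_t=\operatorname{sign}\gamma_t$, so $\gamma_t(y-p_t)\le0$, and $g_t=0$.
- Otherwise, $g_t=\gamma_t$ and $\gamma_t(K\phi_t-p_t)\le0$.

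For $\mathcal Y\in\mathcal C_K$, we have $\sum_tg_ty_{\mathbf i_t}\le K\operatorname{val}$. Lemma 3.1(a) gives $\sum_tg_t\phi_t\ge\Phi_T-1$. So the regret is at most $K(\operatorname{val}-\Phi_T+1)$. If the history passes, then $\operatorname{val}\le\Psi$. If it does not, then $\operatorname{val}\le T<\Phi_T$. In both cases, $\operatorname{val}-\Phi_T\le\Psi$. ∎

### B.3 Proof of Theorem 3.3

If $T\le I_3$, then $\operatorname{val}\le T\le\Psi$ for every history. So assume $T>I_3$, which gives $D\le2T/I_3$.

Number the buckets in order of creation. Let $B(t)$ be the bucket of round $t$, and let $\pi(t)\in[D]$ be its position there. Define
$$\mathbf G_{B,h}=\sum_{t\in B,\ \pi(t)\le h}g_t\,\mathbf e_{i_t}\mathbf e_{j_t}^\top,$$
so that $\mathbf G_t=\mathbf G_{B(t),\pi(t)-1}$.

**The suite.** For each $h\in[D-1]$, include the two tests with matrices
$$\mathbf 1[\pi(t)\le h]\,\mathbf e_{(B(t),i_t)}\mathbf e_{j_t}^\top\qquad\text{and}\qquad\mathbf 1[\pi(t)\le h]\,\mathbf e_{(B(t),j_t)}\mathbf e_{i_t}^\top,$$
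both with $\theta_1=\sqrt{2\Lambda/D}$. Include also the test (3), with $\theta_2=\sqrt{2I_1I_2/(3DT)}$. There are at most $2T$ tests, each of size at most $3I_3^2$.

Fix a passing history and sign vectors $\mathbf a,\mathbf b,\mathbf c$ for the three modes.

**The variance.** Fix $h$, and let $\mathbf F$ stack the matrices $\mathbf G_{B,h}$ vertically. Each row of $\mathbf F$ is touched by at most $D$ rounds. Hence the first test for $h$ has $V\le T+D\|\mathbf u\|^2$ at $(\mathbf u,\mathbf b)$. Put
$$\kappa=\sqrt{\Lambda D/8}=\theta_1D/4=\Lambda/(2\theta_1).$$
Then (2) gives, for every $\mathbf u$,
$$\mathbf u^\top\mathbf F\mathbf b\le2\kappa\|\mathbf u\|^2+\kappa(T/D+I_2).$$
Taking $\mathbf u=\mathbf F\mathbf b/(4\kappa)$ yields
$$\sum_B\|\mathbf G_{B,h}\mathbf b\|^2=\|\mathbf F\mathbf b\|^2\le\Lambda(T+DI_2)\le3\Lambda T.$$
The second test gives the same bound for $\sum_B\|\mathbf G_{B,h}^\top\mathbf a\|^2$. The map $t\mapsto(B(t),\pi(t)-1)$ is injective and $\mathbf G_{B,0}=\mathbf 0$, so
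$$\sum_t\big(\|\mathbf G_t\mathbf b\|^2+\|\mathbf G_t^\top\mathbf a\|^2\big)\le6\Lambda DT. \tag{5}$$

**The main test.** Let $\mathbf u=\mathbf a\otimes\mathbf b$. The matrices (3) satisfy
$$\mathbf u^\top\mathbf M_t\mathbf u=a_{i_t}b_{j_t}\,\mathbf a^\top\mathbf G_t\mathbf b,\qquad\|\mathbf M_t\mathbf u\|=\|\mathbf G_t^\top\mathbf a\|,\qquad\|\mathbf M_t^\top\mathbf u\|=\|\mathbf G_t\mathbf b\|.$$
By (2) and (5),
$$\sum_tg_t\,\mathbf u^\top\mathbf M_t\mathbf u\le\tfrac32\theta_2\Lambda DT+\frac{\Lambda I_1I_2}{\theta_2}=\Lambda\sqrt{6DTI_1I_2}\le\Lambda T\sqrt{12I_1I_2/I_3}.$$

**The value.** Let $\sigma_B=\sum_{t\in B}g_ta_{i_t}b_{j_t}$. Expanding the squares gives
$$\sum_B\sigma_B^2=\sum_tg_t^2+2\sum_tg_t\,\mathbf u^\top\mathbf M_t\mathbf u\le T+7\Lambda T\sqrt{I_1I_2/I_3}.$$
The sign $c_{k_t}$ is constant on each of the at most $2I_3$ buckets. By Cauchy–Schwarz,
$$\Big(\sum_tg_ta_{i_t}b_{j_t}c_{k_t}\Big)^2\le2I_3\sum_B\sigma_B^2\le\Psi^2.$$
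The regret bound follows from Lemma 3.2. ∎

### B.4 Proof of Lemma 3.4

Let $E=\bigotimes_\alpha(\mathbb R^{d_\alpha})^{\otimes(\ell-1)}$, where $\alpha$ ranges over all row and column factors. The target space of $\mathbf M\otimes\mathbf I_E$ contains $\ell$ copies of each row factor. Let $\mathbf\Pi_{\rm row}$ be the orthogonal projection that averages over permutations of these copies, separately for each row factor. Define $\mathbf\Pi_{\rm col}$ on the domain in the same way, and set
$$\widehat{\mathbf M}=\mathbf\Pi_{\rm row}(\mathbf M\otimes\mathbf I_E)\mathbf\Pi_{\rm col}.$$

Let $\boldsymbol\omega=\bigotimes_\alpha\mathbf w_\alpha^{\otimes(\ell-1)}$, $\widehat{\mathbf u}=\mathbf u\otimes\boldsymbol\omega$, and $\widehat{\mathbf v}=\mathbf v\otimes\boldsymbol\omega$. These are unit vectors, with $\mathbf\Pi_{\rm row}\widehat{\mathbf u}=\widehat{\mathbf u}$ and $\mathbf\Pi_{\rm col}\widehat{\mathbf v}=\widehat{\mathbf v}$. This proves the first identity, and it also gives
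$$\|\widehat{\mathbf M}\widehat{\mathbf v}\|^2=\big\langle\mathbf M\mathbf v\otimes\boldsymbol\omega,\ \mathbf\Pi_{\rm row}(\mathbf M\mathbf v\otimes\boldsymbol\omega)\big\rangle.$$

A random permutation of $\ell$ copies fixes the first copy with probability $1/\ell$. So, for a single factor with symmetrizer $\mathbf\Pi$,
$$\big\langle\mathbf z\otimes\mathbf w^{\otimes(\ell-1)},\ \mathbf\Pi(\mathbf z'\otimes\mathbf w^{\otimes(\ell-1)})\big\rangle=\tfrac1\ell\langle\mathbf z,\mathbf z'\rangle+\big(1-\tfrac1\ell\big)\langle\mathbf z,\mathbf w\rangle\langle\mathbf z',\mathbf w\rangle=\mathbf z^\top\mathbf W\mathbf z'.$$
Taking products over the row factors and extending bilinearly gives the second identity. The third is symmetric. ∎

### B.5 Proof of Lemma 3.5

Since $T\ge\Gamma\ge\ell\delta^{-q}$, we have
$$\Delta_\rho\le2T\delta^\rho/\ell\qquad\text{for }0\le\rho\le q. \tag{6}$$

Number the cells in order of creation. If round $t$ is assigned to cell $c(t)$, let
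$$\mathbf M_t=\big(\mathbf e_{c(t)}\otimes\mathbf e_{\mathbf i_{t,U}}\big)\,\mathbf e_{\mathbf i_{t,U'}}^\top,$$
and otherwise let $\mathbf M_t=\mathbf 0$. The product of the factor dimensions is at most $2n^{3q+1}\le2n^{4q}$. We use the lifted test with
$$\bar V=5\cdot2^q\,n^{\rho-2q}\,T\delta^{\rho-q}/\ell.$$

Take $\mathbf w_m=\mathbf s^{(m)}/\sqrt n$ in mode $m$, and any unit vector $\mathbf z$ in the cell factor. A basis vector of a mode has $\|\mathbf e_i\|_w^2\le1/\ell+1/n\le2/\ell$. A basis vector of the cell factor has $\|\mathbf e_c\|_w^2\le1/\ell+z_c^2$. Therefore
$$\|\mathbf M_t\mathbf v\|_w^2\le n^{-q}(2/\ell)^{q-\rho}\big(1/\ell+z_{c(t)}^2\big),\qquad\|\mathbf M_t^\top\mathbf u\|_w^2\le z_{c(t)}^2\,n^{\rho-q}(2/\ell)^q.$$
Also $\sum_tz_{c(t)}^2\le\Delta_\rho$. By (6), the sum of these two quantities over $t$ is at most
$$2^q\,n^{\rho-2q}\Big(\delta^{\rho-q}\big(T/\ell+\Delta_\rho\big)+\delta^{-q}\Delta_\rho\Big)\le\bar V.$$

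Let $\sigma_c=\sum_{t\in c}g_t\,s_{U\cup U'}(\mathbf i_t)$. Then (4) gives
$$n^{(\rho-2q)/2}\sum_cz_c\sigma_c\le\sqrt{\Lambda\bar V}.$$
Maximizing over unit vectors $\mathbf z$ yields $\sum_c\sigma_c^2\le n^{2q-\rho}\Lambda\bar V=5\cdot2^qLT\delta^{\rho-q}$. ∎

### B.6 Proof of Theorem 3.6

If $T<\Gamma$, then $\operatorname{val}\le T\le\sqrt{\Gamma T}$ for every history. So assume $T\ge\Gamma$.

We will use at most $2^{q+2}T$ tests of size at most $2(2n^{4q})^\ell$. We may therefore take $\Lambda=\ell L$ with $1\le L=O_N(\log(nT))$. Let $D=\Delta_1=\lceil T/n\rceil$. In each case below, we describe the tests and bound $\sum_tg_ts_{[N]}(\mathbf i_t)$ for a passing history and arbitrary sign vectors.

**Even order, $N=2q$.** Cut the rounds that share a last index into buckets of $D$ rounds. There are at most $2n$ buckets. Apply Lemma 3.5 with these buckets as cells, $\rho=1$, and $U\cup U'=[N-1]$. By Cauchy–Schwarz,
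$$\operatorname{val}^2\le2n\cdot5\cdot2^qLT\delta^{1-q}=10\cdot2^qLT\,\Gamma.$$

**Odd order, $N=2q+1$.** Let $P=\{1,\dots,q\}$ and $Q=\{q+1,\dots,2q\}$. A *type* is a nonempty subset $S$ of $P$ or of $Q$. The *$S$-key* of round $t$ is $\mathbf i_{t,S\cup\{N\}}$.

We classify the rounds as they arrive. Round $t$ is *heavy* if, for some type $S$, its $S$-key has already occurred in $\Delta_{|S|}$ earlier light rounds. In that case, we assign it the first such type in a fixed order. Otherwise, the round is *light*. This classification is predictable, and each $S$-key occurs in at most $\Delta_{|S|}$ light rounds.

*Step 1: heavy rounds.* Fix a type $S$ with $|S|=\rho$, and suppose by symmetry that $S\subseteq P$. The heavy rounds of this type have at most $T/\Delta_\rho$ distinct $S$-keys. Cut those that share a key into cells of $\Delta_\rho$ rounds. The number of cells is at most
$$2T/\Delta_\rho\le2\ell\delta^{-\rho}\le2n^{q+1}.$$
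Apply Lemma 3.5 with $U=P\setminus S$ and $U'=Q$. The sign $s_{S\cup\{N\}}(\mathbf i_t)$ is constant on each cell. By Cauchy–Schwarz, the squared contribution of this type is at most
$$2\ell\delta^{-\rho}\cdot5\cdot2^qLT\delta^{\rho-q}=10\cdot2^qLT\,\ell\delta^{-q}\le10\cdot2^qLT\,\Gamma.$$
There are fewer than $2^{q+1}$ types, so the heavy rounds contribute $O_N(\sqrt{L\Gamma T})$.

*Step 2: variance tests for the light rounds.* Cut the light rounds that share a last index into buckets of $D$ rounds. There are at most $2n$ buckets. Define $B(t)$ and $\pi(t)$ as in Appendix B.3.

Let $S$ be a type or the empty set, and let $h\in[D-1]$. Group the light rounds with $\pi(t)\le h$ into cells according to $(B(t),\mathbf i_{t,S})$. There are at most $2n^{q+1}$ cells. Each has at most $\Delta_{|S|}$ rounds: this follows from lightness if $S\neq\emptyset$, and from $D\le\Delta_0$ if $S=\emptyset$.

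For a bucket $B$, let
$$Z_{B,h,S}=\sum_{\text{cells }c\subseteq B}\Big(\sum_{\tau\in c}g_\tau\,s_{(P\cup Q)\setminus S}(\mathbf i_\tau)\Big)^2,\qquad Z_{B,0,S}=0.$$
Include the test of Lemma 3.5 for each pair $(S,h)$. Here $U'$ is a half, $P$ or $Q$, that is disjoint from $S$, and $U$ is the other half with $S$ removed. Then
$$\sum_BZ_{B,h,S}\le5\cdot2^qLT\,\delta^{|S|-q}. \tag{7}$$

*Step 3: the main test.* Write $\tau\prec t$ if $\tau$ is an earlier round in the bucket of $t$. For light $t$, let
$$\mathbf M_t=\sum_{\tau\prec t}g_\tau\big(\mathbf e_{\mathbf i_{t,P}}\otimes\mathbf e_{\mathbf i_{\tau,Q}}\big)\big(\mathbf e_{\mathbf i_{\tau,P}}\otimes\mathbf e_{\mathbf i_{t,Q}}\big)^\top,$$
and let $\mathbf M_t=\mathbf 0$ for heavy $t$. These matrices are predictable, and they have $2q$ row factors and $2q$ column factors. Include their lifted test with
$$\bar V=10\cdot8^q\,DLT\,(n\ell)^{-2q}.$$

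Take $\mathbf w_m=\mathbf s^{(m)}/\sqrt n$ on both sides, so that $\mathbf u=\mathbf v$. For light $t$,
$$\mathbf M_t\mathbf v=\pm n^{-q}\,\mathbf e_{\mathbf i_{t,P}}\otimes\mathbf z_t,\qquad\mathbf z_t=\sum_{\tau\prec t}g_\tau\,s_P(\mathbf i_\tau)\,\mathbf e_{\mathbf i_{\tau,Q}}.$$
Hence $\|\mathbf M_t\mathbf v\|_w^2\le n^{-2q}(2/\ell)^q\|\mathbf z_t\|_w^2$.

Next, use $\mathbf W_m\preceq\mathbf I/\ell+\mathbf w_m\mathbf w_m^\top$ and expand the tensor product over $m\in Q$. The term with $\mathbf I/\ell$ on a set $S$ contracts $\mathbf z_t$ with $\mathbf w_m$ for each $m\in Q\setminus S$. This gives
$$\|\mathbf z_t\|_w^2\le\sum_{S\subseteq Q}\ell^{-|S|}\,n^{|S|-q}\,Z_{B(t),\pi(t)-1,S}.$$
Each pair $(B,h)$ arises from at most one round, and $\ell^{-|S|}n^{|S|-q}\delta^{|S|-q}=\ell^{-q}$. So (7) gives
$$\sum_t\|\mathbf z_t\|_w^2\le5\cdot4^q\,DLT\,\ell^{-q},\qquad\text{and hence}\qquad\sum_t\|\mathbf M_t\mathbf v\|_w^2\le\bar V/2.$$
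Exchanging $P$ and $Q$ gives $\sum_t\|\mathbf M_t^\top\mathbf u\|_w^2\le\bar V/2$.

We can now apply (4). Since $\ell D\le2T\delta$ by (6),
$$\sum_{t\text{ light}}\ \sum_{\tau\prec t}g_tg_\tau\,s_{P\cup Q}(\mathbf i_t)\,s_{P\cup Q}(\mathbf i_\tau)=n^{2q}\sum_tg_t\,\mathbf u^\top\mathbf M_t\mathbf v\le n^{2q}\sqrt{\ell L\bar V}\le\sqrt{20\cdot8^q}\;LT\,\delta^{1/2-q}.$$

*Step 4: the value.* Let $\sigma_B=\sum_{t\in B}g_t\,s_{P\cup Q}(\mathbf i_t)$. Expanding the squares and using Step 3,
$$\sum_B\sigma_B^2\le T+2\sqrt{20\cdot8^q}\;LT\,\delta^{1/2-q}=O_N\big(LT\delta^{1/2-q}\big).$$
The sign of the last mode is constant on each bucket. So the squared contribution of the light rounds is at most $2n\sum_B\sigma_B^2$. This is $O_N(L\Gamma T)$, because $\Gamma=n\delta^{1/2-q}$.

Together with Step 1, this shows that $\operatorname{val}=O_N(\sqrt{L\Gamma T})$. The regret bound follows from Lemma 3.2. ∎

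## C Additional Details for Section 4

**Proof of Corollary 4.1.** Let $m$ be the least index with $I_1\cdots I_m\ge\sqrt I$. Merge the modes before $m$ into one mode and the modes after $m$ into another, where an empty group has size one. Both merged modes have size at most $\sqrt I$. So the largest of the three modes has size at most $\max\{\sqrt I,I_{\max}\}$.

Merging modes does not increase the M-norm, which handles the first class. Lemma 2.1(b) handles the other two. Now apply Theorem 3.3, with the largest mode placed last. ∎

**Proof of Corollary 4.2.** Run the algorithm on $T$ samples with $f_t(p)=(p-x_t)^2/4$. Let $p_t(\mathbf i)$ be the prediction it would make in round $t$ if given the index $\mathbf i$, and output
$$\widehat y_{\mathbf i}=\frac1T\sum_tp_t(\mathbf i).$$
The function $p_t(\cdot)$ is independent of sample $t$, so its expected risk equals $4\,\mathbb Ef_t(p_t)$. By Jensen's inequality, the expected excess risk of $\widehat{\mathcal Y}$ is at most $4/T$ times the regret bound. This is at most $\varepsilon$ for the stated $T$. ∎

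**Proof of Corollary 4.3.** (a) Run the algorithm with horizon $T_\gamma$ and the absolute loss, but advance its state only in rounds where its error exceeds $\gamma$. These rounds form a valid adversarial sequence on which $\mathcal Y$ has zero loss. If there were $T_\gamma$ of them, then
$$\gamma T_\gamma\le O\Big(K\sqrt{\Gamma T_\gamma\log(2IT_\gamma)}\Big).$$
This is false when $T_\gamma$ is a large enough constant multiple of $K^2\Gamma\gamma^{-2}\log(2IK/\gamma)$.

(b) Let $j^*=\lceil\log_2(2T)\rceil$. Run one copy of (a) with $\gamma=2^{-j}$ for each $j\in[j^*]$. In each round, put $\xi_0=0$, and let $\xi_j$ be the point within distance $2^{-(j-1)}$ of $\xi_{j-1}$ that is closest to the prediction of copy $j$. Predict $\xi_{j^*}$.

Let $y$ be the true entry. If copies $1,\dots,j$ all meet their accuracy, then $|\xi_j-y|\le2^{-j}$ by induction. If copy $j$ is the first to miss it, then the final error is at most
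$$2^{-(j-1)}+\sum_{i\ge j}2^{-(i-1)}\le6\cdot2^{-j}.$$
If no copy misses, the error is at most $1/T$. The total squared error is therefore at most
$$1+\sum_{j\le j^*}36\cdot4^{-j}\,T_{2^{-j}}=O\big(K^2\Gamma\log^2(2IKT)\big).$$
∎

**Proof of Corollary 4.4.** Evaluate the suite of Theorem 3.6 on the history $(\mathbf i_t,g_t)$. By Lemma 3.1(a), $\Phi_t$ is a nonnegative supermartingale with $\Phi_0=1$. By Markov's inequality, the history passes with probability at least $1-1/T$. Passing certifies $\operatorname{val}=O_N(\sqrt{\Gamma T\log(nT)})$, which is at most $2\varepsilon T$ for large enough $C_N$. Every assignment satisfies at most a $1/2+\operatorname{val}/(2T)$ fraction of the equations. ∎

**Proof of Proposition 4.5.** (a) Cycle through the indices $(i,1,\dots,1)$ for $i\in[n]$, with losses $f_t(p)=-g_tp$ for independent uniform signs $g_t$. The learner has expected loss zero. The best rank-one sign tensor has loss
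$$-\sum_i\Big|\sum_{t:\,i_{t,1}=i}g_t\Big|,$$
whose expectation is $-\Omega(\sqrt{nT})$ by Khintchine's inequality.

(b) Feed $T=\lceil n^{N/2-c/2}\rceil$ equations to such a learner, with losses $f_t(p)=-g_tp$. Its regret is $o(T)$. For random right-hand sides, $\mathbb E(\sum_tg_tp_t)^2\le T$. For a planted assignment $\mathbf s$, comparison with $\mathbf s^{\otimes N}\in\mathcal C_1$ gives $\sum_tg_tp_t\ge(1-2\eta)T-o(T)$ with high probability. Thresholding this sum distinguishes the two cases, contrary to the conjecture. ∎
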